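\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Spaces of tight contact structures on some small Seifert fibered 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiggini, Lisca and Stipsicz counted the components of the space of tight contact structures on $M(-1;r_1,r_2,r_3)$ when $r_1,r_2\ge\frac12$. We build the whole space, up to weak homotopy equivalence, from finitely many pieces defined in terms of solid tori. Among the components we find spheres and tori of every dimension, the spheres being two--dimensional. For the tori we compute the group of contactomorphisms that are smoothly isotopic to the identity.
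\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $M=M(-1;r_1,r_2,r_3)$ is the Seifert fibered 3--manifold obtained by surgery on an unknot with coefficient $-1$ and on three of its meridians with coefficients $-1/r_i$. The $r_i$ are rational, and
\[
1>r_1\ge r_2\ge r_3>0,\qquad r_2\ge\tfrac12 .
\]
The exterior of the singular fibers $F_1,F_2,F_3$ is $\Sigma\times S^1$, with $\Sigma$ a pair of pants. Around $F_i$ we measure slopes so that the meridian has slope $r_i$, the regular fiber has slope $\infty$, and the boundary slopes of a section are integers with sum $1$. Dividing slopes then increase as a neighbourhood of $F_i$ grows.

Let $\T(X)$ be the space of positive, cooriented tight contact structures on $X$, with a fixed convex germ along $\partial X$. Let $\T_i(s)$ be this space for a tubular neighbourhood of $F_i$ with two dividing curves of slope $s$. Fix an $S^1$--invariant structure $\eta$ on $\Sigma\times S^1$ whose dividing set on $\Sigma$ has one arc between each pair of boundary circles. Let
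\[
\V\subset\T_1(\infty)\times\T_2(\infty)\times\T_3(\infty)
\]
consist of the triples which, glued to $\eta$, give a tight structure $\xi$. We call the component of such a triple a \emph{presentation} of $\xi$.

A \emph{peak of height $q$} is one of the symbols $P=(k;s_1,s_2,s_3)$ in the list
\[
\Bigl(1;\frac{q-1}{2q},\frac{q+1}{2q},\frac1q\Bigr),\quad
\Bigl(2;\frac{q+1}{2q},\frac{q-1}{2q},\frac1q\Bigr)\quad(q\ge1\text{ odd}),\qquad
(3;1,1,0)\quad(q=1),
\]
subject to $s_i>r_i$ for $i\ne k$. There are finitely many peaks. Put
\[
C_P=S^1\times\T_k(s_k)\times\prod_{i\ne k}\T_i(s_i),\qquad
\partial C_P=S^1\times\partial\T_k(s_k)\times\prod_{i\ne k}\T_i(s_i).
\]
The space $\partial\T_k(s_k)$ parametrizes tight structures on the solid torus together with certain smaller convex solid tori (Definition~\ref{d:bd}), and it maps to $\T_k(s_k)$. A point of $C_P$ determines a contact structure on $M$. As with $\V$, we keep only the components where this structure is tight. Finally, let $\T_k^\pm(\infty)\subset\T_k(\infty)$ consist of the structures whose outermost continued fraction block has basic slices of only one sign.

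\begin{thm}\label{t:main}
For every $M$ as above there is a finite sequence of maps
\[
\V=\X_{-1}\to\X_1\to\X_3\to\dots\to\X_{2n+1}\simeq\T(M)
\]
with the following properties.
\begin{enumerate}
\item $\X_q$ is the homotopy pushout of $\X_{q-2}\leftarrow\bigsqcup\partial C_P\to\bigsqcup C_P$, where $P$ runs over the peaks of height $q$.
\item For $q=1$ we have $\partial\T_k(0)\simeq\T_k^\pm(\infty)$. The map to $\T_k(0)$ adds a basic slice with the sign of the outermost block. The map $\partial C_P\to\V$ adds a basic slice of the opposite sign to each of the other two solid tori, and then rotates along the fibers by the $S^1$--coordinate.
\item If $r_1\ge\frac23$, or $r_2\ge\frac35$, or $r_3\ge\frac13$, then $\T(M)\simeq\X_1$.
\end{enumerate}
\end{thm}

Many components have a simpler description. Write $\T(M)_\xi$ for the component of $\xi$.

\begin{thm}\label{t:tori}
If $\xi$ has only one presentation, then $\T(M)_\xi$ is weakly equivalent to that component of $\prod_i\T_i(\infty)$. Suppose moreover that the basic slices in each continued fraction block have a common sign, and that the sign changes across $m$ of the tori separating consecutive slices. Then
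\[
\T(M)_\xi\simeq(S^1)^m .
\]
If in addition $m\ge1$ and the base orbifold is hyperbolic, then $\mathrm{Cont}(M,\xi)\cap\mathrm{Diff}_0(M)$ has weakly contractible components, and its group of components is $\Z^{m-1}\oplus\Z/d$. Here $d$ is the greatest common divisor of the denominators of the slopes of the $m$ tori.
\end{thm}

\begin{cor}\label{c:ex}
\begin{enumerate}
\item Suppose that $r_3\ge\frac23$, and that the negative continued fractions of the numbers $-1/r_i$ have $N$ coefficients $-3$ in total and all other coefficients $-2$. Then $\T(M)$ is weakly equivalent to a disjoint union of tori, of which $6\binom Nm$ have dimension $m$.
\item On $M(-1;\frac12,\frac12,\frac1p)$, the component of the structure $\Xi$ of \cite{GLS} is weakly equivalent to $S^2$.
\end{enumerate}
\end{cor}

The starting point for these results is the theorem of Ghiggini, Lisca and Stipsicz \cite{GLS}. They showed that $\pi_0\V\to\pi_0\T(M)$ is onto, found two families of isotopies between presentations, and proved with Heegaard Floer theory that there are no further identifications. The peaks of height one are the parametric form of their isotopies. The higher peaks are invisible on $\pi_0$. The isotopy classification was later extended to all small Seifert fibered $L$--spaces by Matkovi\v c \cite{Ma}, and to structures with negative twisting by Cavallo and Matkovi\v c \cite{CM1,CM2}.

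Beyond $\pi_0$, Eliashberg and Mishachev \cite{EM} treated the ball. Fern\'andez, Mart\'inez--Aguinaga and Presas \cite{FMP} introduced cutting along convex surfaces in families. Their method, and its extension by Fern\'andez and Min \cite{FM}, handles Legendrian circle bundles and Legendrian Seifert fibrations with boundary; see \cite{GM} for earlier work on contact mapping class groups. In those settings the dividing set of the cutting surface is rigid. In ours it varies, and the main task is to control all choices of bypasses at once. We do this with semi--simplicial resolutions in the style of Galatius and Randal--Williams \cite{GRW}. The tori where the sign changes are the mixed tori of Menke \cite{Me}.

Section~\ref{s:fam} develops the Imbalance Principle in families. Section~\ref{s:solid} studies the simultaneous attachment of bypasses and applies it to solid tori. Section~\ref{s:pres} identifies $\V$ with a space of decomposed contact structures, and Section~\ref{s:peaks} proves the results stated above.

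We add a word on the scope of the results. The classification of \cite{GLS} is used in the proof. We do not compute $\T_i(s)$ when a block contains both signs, and we give the attaching maps explicitly only for $q=1$.

\section{Convex surface theory in families}\label{s:fam}

From now on ``equivalence'' and ``contractible'' are meant in the weak sense. We use convex surface theory \cite{Gi1,H1} freely, including the classification of tight structures on solid tori and on \emph{layers} $T^2\times I$. We also need three general facts.
\begin{itemize}
\item[(E)] $\T(B^3)$ is contractible \cite{EM}.
\item[(H)] In an irreducible 3--manifold, the proper embeddings of a connected incompressible surface with fixed nonempty boundary, in a given isotopy class, form a contractible space. So do the cores of a solid torus \cite{Ha1,Ha2}.
\item[(W)] A microfibration with contractible fibers is an equivalence \cite[Lemma~2.2]{We}. This applies to the projection to $B$ of the realization of an open semi--simplicial subspace of $B\times Z_\bullet$ \cite[Section~2]{GRW}.
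\end{itemize}

If a convex torus $T$ has $2k$ dividing curves, let $v(T)$ be $k$ times the class of one of them. For a slope $c$ put $n_c(T)=|v(T)\cdot c|$. If $A$ is an annulus joining Legendrian rulings or divides of slope $c$ on $T$ and $T'$, the relative Euler class satisfies
\begin{equation}\label{e:ben}
|e(A)|\le n_c(T)+n_c(T').
\end{equation}

\subsection*{Tubes}
Let $X$ be $M$ or a union of solid tori, and let $F$ be the link of singular fibers or of cores. A \emph{tube} for $\xi$ is a tubular neighbourhood of a labelled link isotopic to $F$, with convex boundary and a chosen dividing set. Write $V<V'$ if $V\subset\operatorname{int}V'$. Convex tori have parallel copies arbitrarily close on both sides. Hence allowing some components of $V$ and $V'$ to coincide would not change the homotopy type of any poset below.

A \emph{class} $\cZ$ is a property of pairs $(\xi,V)$ that is invariant under deformation. It defines a discrete poset $\cZ_\xi$ for each $\xi$. Let $\T(X;\cZ)$ be the realization of the semi--simplicial space of tuples $(\xi,V^0<\dots<V^p)$ with $V^j\in\cZ_\xi$ having core $F$. Each of its terms fibers over a space of smooth chains with marked dividing sets. By Giroux flexibility, the fiber is equivalent to a union of components of the product of the spaces $\T$ of the pieces.

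\begin{lem}\label{l:tubes}
\begin{enumerate}
\item If $\cZ_\xi\subset\cZ'_\xi$ is an equivalence for every $\xi$, then $\T(X;\cZ)\simeq\T(X;\cZ')$. If $X$ is a union of solid tori and every $\cZ_\xi$ is contractible, then $\T(X;\cZ)\simeq\T(X)$.
\item If $\cZ$ contains all tubes with slopes in $\prod_i(r_i,\infty)$, then $\T(M;\cZ)\simeq\T(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Drop the condition on the core. By Gray's theorem the resulting space fibers over $\T(X)$, and the fiber is the realization of $\cZ_\xi$ with its natural topology. After the contractible choice of a core, it also fibers over the space of links, with fiber $\T(X;\cZ)$. So it suffices to show that the topology on $\cZ_\xi$ does not matter.

Consider chains whose lower part is discrete and whose upper part is topologized. Forgetting either part has as fibers the tubes inside, or around, a given tube. These fibers are contractible, because a compact family is coned off by a parallel copy of the given tube. Now apply (W).

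(2) The structures for which some $F_i$ is Legendrian form a closed set of infinite codimension, which we may discard. Then $F_i$ has a segment that is the axis in a chart $\ker(dz+\rho^2d\theta)$. Take a small convex neighbourhood that is round along this segment, and narrow it there so that $\int\rho^{-2}dz$ grows by $2\pi N$. The characteristic foliation changes by $N$ meridional Dehn twists. Thus the boundary stays convex, and its slope decreases to $r_i$ as $N\to\infty$.

So $\cZ_\xi$ contains arbitrarily small neighbourhoods of $F$. The fibers of $\T(M;\cZ)\to\T(M)$ are therefore contractible, and (W) applies.
\end{proof}

\subsection*{Fingers}
Let $Y$ be irreducible and tight, with boundary consisting of convex tori in standard form. Select some boundary tori, ruled with slope $c$, and fix a band of rulings on each. A \emph{finger} is a convex annulus from one of these rulings to a Legendrian curve in the interior. Its dividing set is required to consist of one boundary parallel arc at the ruling, together with arcs running across. A \emph{system} is a nonempty finite set of disjoint fingers.

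A small neighbourhood of a boundary torus $T$ and of the fingers attached to it is a layer, obtained by attaching one bypass for each finger. We call it the layer \emph{generated} by the fingers. Its other boundary component $T'$ satisfies $n_c(T')<n_c(T)$.

An isotopy class of annuli, or of meridian discs, is \emph{forcing} if every convex representative has a boundary parallel arc at a selected torus. For discs we also require at least two arcs. By Legendrian realization, every neighbourhood of a smooth representative then contains a finger. If an end of the annulus lies on a torus of dividing slope $c$, we position it in an $S^1$--invariant collar so that it crosses an annulus of Legendrian fibers. The same conclusion then holds for all nearby parallel copies.

\begin{lem}\label{l:fingers}
If there is a forcing class, the complex of systems is contractible, with either the discrete or the natural topology. If the boundary parallel arc can always be found at a given position along the ruling, the same holds for the systems of fingers at that position.
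\end{lem}

\begin{proof}
Let $f$ be a map from $S^n$ to the complex. Place the boundary of the forcing surfaces in the bands, to the right of all fingers occurring in $f$. A system can be shrunk smoothly into $\partial Y$, so by (H) the smooth surfaces of the class that avoid it form a contractible space. We can therefore choose such surfaces $A_x$, continuously in $x\in S^n$, avoiding the fingers of greatest weight in $f(x)$. After a homotopy of $f$ that suppresses the smaller weights, $A_x$ avoids all fingers of $f(x)$.

Extend the family over $D^{n+1}$ and thicken it to embeddings of $A_x\times[0,n+1]$. Take a fine triangulation of $D^{n+1}$ with vertices coloured by $0,\dots,n+1$, adjacent vertices having different colours. For a vertex $w$ of colour $j$, choose a finger very close to $A_w\times\{j\}$. Adjacent vertices receive disjoint fingers, so we obtain a map $g$ from $D^{n+1}$ to the complex. For $x\in S^n$ the points $f(x)$ and $g(x)$ lie in a common simplex. Hence $f$ is null--homotopic.
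\end{proof}

The next lemma is our parametric form of the Imbalance Principle.

\begin{lem}\label{l:descent}
Let $V$ be a tube, and let $\cN$ be the poset of tubes of some class lying on a given side of $\partial V$. Suppose that on this side
\begin{enumerate}
\item there is a forcing class;
\item every system generates layers ending at a member of $\cN$;
\item for each $V'\in\cN$, one of the layers between $V$ and $V'$ contains a forcing class.
\end{enumerate}
Then $\cN$ is contractible. Condition (3) holds when $n_c$ is smaller for $V'$ than for $V$ on some selected component.
\end{lem}

\begin{proof}
Only finitely many tubes and fingers matter at a time. So we may put the tori in standard form by perturbations in thin invariant neighbourhoods.

Relate a system to $V'\in\cN$ if it lies between $V$ and $V'$. By (2), the tubes related to a given system form a directed poset. By (3) and Lemma~\ref{l:fingers}, the systems related to a given $V'$ form a contractible complex. Quillen's fiber lemma \cite{Qu} now shows that $\cN$ is equivalent to the complex of all systems, which is contractible by (1). The last assertion is the usual Imbalance Principle.
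\end{proof}

We will apply this by \emph{descent}. Suppose a poset of tubes is filtered as $\cZ_0\subset\cZ_1\subset\cdots$, and a side is fixed. If for each $V\in\cZ_n\setminus\cZ_{n-1}$ the members of $\cZ_{n-1}$ on that side of $V$ satisfy the lemma, then all the inclusions are equivalences, again by Quillen's lemma.

\subsection*{Cutting}
The following is a variant of the cutting results of \cite{FMP,FM}.

\begin{lem}\label{l:cut}
Let $S\subset(Y,\xi)$ be an incompressible convex surface with nonempty Legendrian boundary, which is cut into discs by its dividing set. Suppose that all bypasses along convex surfaces isotopic to $S$ are trivial. Then $\xi$ determines one component of $\T(Y\setminus S)$, and this component is equivalent to $\T(Y)_\xi$.
\end{lem}

\begin{proof}
The argument of Lemma~\ref{l:fingers} shows that the systems of parallel convex copies of $S$ form a contractible complex. So $\T(Y)_\xi$ is the realization of a semi--simplicial space whose terms are unions of components of $\T(Y\setminus S)\times\T(S\times I)^p$. By isotopy discretization \cite{H3}, only the invariant component of $\T(S\times I)$ occurs. If this component is contractible, all face maps are equivalences and we are done.

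For a disc this is (E). In general, cut $S\times I$ along the discs $a\times I$, with $a$ parallel to a dividing arc. Each has a single dividing arc, and the result is a union of balls.
\end{proof}

A convex torus in a Seifert fibered space is \emph{vertical} if its dividing curves are isotopic to fibers. Let $S$ be an annulus or a pair of pants. A tight structure on $S\times S^1$ with vertical boundary is isotopic to an $S^1$--invariant one, and is classified by its dividing set on $S$ \cite{Gi2,H2}.

\begin{lem}\label{l:inv}
If this dividing set cuts $S$ into discs, the corresponding component of $\T(S\times S^1)$ is contractible.
\end{lem}

\begin{proof}
A bypass along $S$ lifts to an invariant neighbourhood of a large disc in the universal cover. There it is trivial, since removing a nontrivial bypass would leave a ball with disconnected dividing set. The dividing arcs and the regions of $S$ lift homeomorphically, so the bypass itself is trivial. Apply Lemma~\ref{l:cut} and the last step of its proof.
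\end{proof}

In particular, the nonrotative layers between tori with two dividing curves form a space equivalent to $\Z$. The positions of two dividing curves of given slope form, up to homotopy, a circle, and going once around it shifts this $\Z$ by one. So adding a parallel torus to a chain is a contractible choice. We record the consequence:
\begin{itemize}
\item[$(*)$] If all tubes of a class have the same slopes and two dividing curves on each component, then $\T(X;\cZ)$ is equivalent to the space of pairs $(\xi,V)$.
\end{itemize}

\section{Systems of bypasses and solid tori}\label{s:solid}

\subsection*{Generated layers}
Let $T$ be a convex torus in a tight manifold, ruled with slope $c$. Its dividing curves fall into two alternating families. The attaching arc of a finger meets the dividing set three times, and we call the curve through the middle point its \emph{middle curve}.

The layer generated by one finger has Euler class dual to $\pm(v_1-v_0)$, where $v_0$ and $v_1$ are the coherently oriented classes of its inner and outer boundary. This defines the \emph{sign} of the finger. On a given side of $T$, the two signs correspond to the two families of middle curves.

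Let a system generate a layer $N$ ending at $T'$. The torus $T'$ contains a copy of a ruling of $T$, which becomes a ruling of $T'$ after $n_c(T)-n_c(T')$ destabilizations. Therefore
\begin{equation}\label{e:drop}
|e(N)\cdot c|\le n_c(T)-n_c(T').
\end{equation}

\begin{lem}\label{l:layers}
\begin{enumerate}
\item If all fingers have sign $\ep$, then $N$ embeds in the universally tight layer of sign $\ep$ that runs from the slope of $T$ to $c$. If the slope of $T'$ is not $c$, then $e(N)=\ep(v_1-v_0)$.
\item Suppose $T$ has more than two dividing curves. Then either $N$ is nonrotative, or the middle curves are exactly the curves of one family. In the second case, every finger on the other side of $T$, for any ruling, has the same sign as the system.
\item Suppose $T$ has two dividing curves and both signs occur. Then $T'$ has two dividing curves, and $N$ is a continued fraction block containing both signs. Its classes are $v(T)-ju$ for $j=0,1,\dots,j_0$, where $0<|u\cdot c|<n_c(T)$.
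\end{enumerate}
\end{lem}

\begin{proof}
(1) Take the linear structure $\ker(\cos t\,dx-\sin t\,dy)$ between the two slopes. Perturb its boundary in the standard way, with the dividing set of $T$ at one end and two dividing curves at the other. Its Euler class is $\ep(v_1-v_0)$: this is in \cite{H1} for two dividing curves, and follows in general by passing to finite covers. So an annulus of slope $c$ has a boundary parallel arc at every position of sign $\ep$. Parallel annuli realize any system of this sign, and $N$ embeds.

Now \eqref{e:drop}, together with \eqref{e:ben} for the rest of the model, shows that $\delta=e(N)-\ep(v_1-v_0)$ satisfies $\delta\cdot c=0$. If the slope of $T'$ is not $c$, then $T'$ is joined by a nonrotative layer to a torus with two dividing curves. The formula holds for that torus, so $\delta$ is proportional to $v(T')$. Hence $\delta=0$.

(2) Two disjoint attaching arcs with adjacent middle curves bound two rectangles between these curves. By the Bypass Attachment Lemma, a contractible dividing curve appears in one of them. So middle curves are never adjacent. Either they make up one whole family, or some annulus between consecutive dividing curves misses all attaching arcs. In the latter case the core of this annulus stays disjoint from the dividing set, and the slope never changes.

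Attaching arcs with the same middle curve are isotopic, and bypasses on opposite sides of such an arc form an overtwisted disc. So if one family is used completely on one side, only the other family is available on the other side. The linear model, extended across $T$, shows that these two possibilities have the same sign.

(3) If $n_c(T)=1$, two fingers of opposite signs produce a contractible dividing curve. So $n_c(T)\ge2$. Write $T=\R^2/\Z^2$ with dividing set $\{x\in\frac12\Z\}$ and rulings of direction $(1,f)$, $0<f<1$, normalized so that one bypass produces the class $(1,1)$. The attaching arcs have horizontal length $1$. They are centred on $x=0$ for one sign and on $x=\frac12$ for the other.

By the Bypass Attachment Lemma, two arcs of opposite signs produce a contractible curve if the heights of their centres differ by less than $f/2$. If the difference is exactly $f/2$, the arcs meet. So the difference always exceeds $f/2$.

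Choose a centre $(0,y)$ such that the next centre in height lies on $x=\frac12$. There is then no centre on $x=0$ with height in $(y,y+f]$. For small $\tau>0$, the broken line through
\[
(0,y+\tau),\qquad(\tfrac12,y+\tfrac f2+\tau),\qquad(1,y+\tau)
\]
misses all attaching arcs. It is a closed curve of class $(1,0)$ that meets the dividing set twice.

Attach the bypasses one at a time, beginning with two of opposite signs. The broken line survives. So each step keeps the class $(j,1)$, or changes it to $(j+1,1)$, or changes it to $(1,0)$. The last case would give a tight basic slice containing slices of both signs, which is impossible.
\end{proof}

\subsection*{Extremal structures}
Let $\lambda$ be the fiber of $Y=S\times S^1$, where $S$ is an annulus or a pair of pants. The \emph{height} of a torus is $h(T)=n_\lambda(T)$.

\begin{defn}
A tight structure on $Y$ is \emph{extremal} if each nonvertical boundary torus $T$ is joined to another boundary torus $T'$ by an annulus $A$ of slope $\lambda$ with $|e(A)|=h(T)+h(T')$.
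\end{defn}

Such an annulus has a boundary parallel arc at every position of one sign on $T$. We call this the sign of $T$. A finger of slope $\lambda$ and of the other sign would violate \eqref{e:ben}. By \eqref{e:ben} and \eqref{e:drop}, removing the layers generated by a system of slope $\lambda$ preserves extremality.

Remove bypasses until the boundary is vertical, and take the dividing set on $S$. Then join its two ends at the tip of each finger that made a torus vertical. This gives a cooriented 1--manifold $\gamma\subset S$ with ends only on the originally vertical boundary. Each of the other boundary circles lies on the side of $\gamma$ given by its sign.

\begin{prop}\label{p:ext}
Suppose $\gamma$ is a single arc or a single essential circle. Then its isotopy class is an invariant of the extremal structure, and the extremal structures with this invariant form a contractible space.
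\end{prop}

\begin{proof}
Let $T$ be nonvertical, and fix a position of the right sign on it. By Lemma~\ref{l:fingers}, our space is the realization of a semi--simplicial space whose terms are the corresponding parts of $\T(Y_k)$, $k\ge1$. Here $Y_k$ is the complement of $k$ fingers at that position.

If $h(T)\ge2$, the attaching arcs are parallel, so all bypasses after the first are trivial. The face maps are then equivalences, and we may replace $Y$ by $Y_1$. Thus we may assume that all nonvertical tori have height $1$.

Now apply the same resolution to each of these tori in turn. This time $k$ fingers produce a vertical torus with $2k$ dividing curves. To identify the face maps, realize the fingers in an $S^1$--invariant structure, as the preimages of arcs from $\partial S$ to a dividing curve of $S$. We see that forgetting a finger joins the two ends of the dividing set at its tip.

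If a dividing set $\gamma'$ closes up to $\gamma$, then $\gamma'\cup\partial S$ is connected. So $\gamma'$ cuts $S$ into discs, and Lemma~\ref{l:inv} applies. Each term is therefore equivalent to a space of planar pictures. A picture consists of a curve isotopic to $\gamma$, together with disjoint arcs that run to it from fixed intervals of $\partial S$. The components of this space are also contractible, and are indexed by the same $\gamma'$.

For a fixed curve, the complex of such arcs is contractible by the proof of Lemma~\ref{l:fingers}, one dimension lower. The forcing class is that of a path to a boundary point on the other side of the curve. So the realization is equivalent to the space of curves isotopic to $\gamma$, which is contractible.
\end{proof}

For instance, a rotative, minimally twisting layer with two dividing curves at each end and basic slices of one sign has a contractible space of structures. To see this, take $\lambda$ to be the slope of one end.

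\subsection*{Solid tori}
Let $U$ be a tight neighbourhood of $F_i$ with vertical boundary. Let $\mu$ be its meridian, and put $\alpha=|\mu\cdot\lambda|\ge2$. A nonvertical tube $V\subset U$ is \emph{extremal} if $U\setminus V$ is. A tube is \emph{deep} if either
\begin{itemize}
\item it is extremal and $n_\mu(\partial V)<\alpha$, or
\item it is vertical with two dividing curves, and its outermost block contains both signs.
\end{itemize}
For $i=1,2$ the outermost block is a single slice, so the second case needs $i=3$.

\begin{lem}\label{l:deep}
The deep tubes in $U$ form a contractible poset.
\end{lem}

\begin{proof}
The poset of tubes that are vertical or extremal is directed, hence contractible. We remove the tubes that are not deep by inward descent on $n_\mu$, with ruling $\mu$. Such a tube $V$ has $n_\mu\ge\alpha$, so its meridian disc is forcing. Deep tubes inside it have smaller $n_\mu$. It remains to check that every inward system leads to a vertical or extremal tube.

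If $V$ is vertical, the layer is nonrotative or the system has one sign. This follows from Lemma~\ref{l:layers}(2), or from the condition on the block when there are two dividing curves. Lemma~\ref{l:layers}(1) then gives the claim.

If $V$ is extremal of sign $\ep$, it is enough by Lemma~\ref{l:layers}(1) to show that inward fingers have sign $\ep$. With more than two dividing curves this is Lemma~\ref{l:layers}(2). Suppose there are two, of slope $s$. As $n_\mu\ge\alpha$, the slope $s$ is neither adjacent to $r_i$ nor a vertex of the shortest increasing Farey path from $r_i$ to $\infty$. So there is a Farey edge $(a,b)$ with $r_i<a<s<b\le\infty$. The slice generated by an inward finger, and the layer just outside $V$, lie in one basic slice from $a$ to $b$. Hence their signs agree.
\end{proof}

\begin{prop}\label{p:mixed}
Let $(U,\xi)$ be a tight solid torus with two dividing curves. Suppose that each block has slices of one sign, and that the sign changes $m$ times. Then $\T(U)_\xi\simeq(S^1)^m$. The coordinates are the positions of the dividing curves on the $m$ tori where the sign changes.
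\end{prop}

\begin{proof}
If $m=0$, the Euler class determines the dividing set of a meridian disc, and we apply Lemma~\ref{l:cut} and (E). Otherwise let $s$ be the outermost slope where the sign changes. Say the slices outside it are positive and the block inside it is negative. By the classification, this holds for every torus of slope $s$.

Let $V$ be $U$ or a tube whose slope lies beyond $s$. Let $\W_k(V)$ be the poset of tubes in $V$ of slope $s$ with at most $2k$ dividing curves.

We first show that $\W_{k-1}(V)\subset\W_k(V)$ is an equivalence for $k\ge2$. It suffices to show that every chain of tubes with exactly $2k$ dividing curves has contractible link in $\W_{k-1}(V)$. This link is the join of an inner part, an outer part, and one part for each layer of the chain. If some layer is not invariant, its annuli transverse to the dividing curves are forcing, and its part is contractible by Lemma~\ref{l:descent}.

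Otherwise we may treat the chain as a single torus. A rotative inward system is negative and a rotative outward system is positive. By Lemma~\ref{l:layers}(2) they cannot both exist, so on one side all systems are nonrotative. Lemma~\ref{l:descent} applies on that side. The forcing class is the meridian disc, or the annulus whose slope is that of $\partial V$.

Next we show by induction on $n_\mu(\partial V)$ that $\W_1(V)$ is contractible. Let $\cN$ consist of the tubes in $V$ with smaller $n_\mu$ whose slope is $s$ or lies beyond $s$. An inward system on $V$ is nonrotative or positive, so its layer cannot pass $s$. Thus $\cN$ is contractible by Lemma~\ref{l:descent}. Its members of slope $s$ form some $\W_k(V)$. For each other member $V'$, the poset $\W_k(V')$ is contractible by induction. Hence $\W_1(V)\simeq\W_k(V)\simeq\cN$.

By Lemma~\ref{l:tubes} and $(*)$, the space $\T(U)_\xi$ is equivalent to a bundle over the circle of positions of the dividing set. Its fiber is the product of the spaces for the inner solid torus and for the outer layer. The second factor is contractible by Proposition~\ref{p:ext}, and we conclude by induction on $m$.
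\end{proof}

\section{The space of presentations}\label{s:pres}

A tube in $M$ is \emph{vertical} if all three components are. We use the classification in the following form.

\begin{thm}[\cite{GLS}]\label{t:gls}
Let $\xi$ be tight on $M$, and let $U=U_1\sqcup U_2\sqcup U_3$ be a vertical tube with two dividing curves on each component.
\begin{enumerate}
\item The dividing set on $\Sigma$ consists of three arcs joining distinct boundary circles. The isotopy class of $\xi$ depends only on $\xi|_U$.
\item If the outermost slices of $U_1$ and $U_2$ have the same sign, then all slices in the outermost block of $U_3$ have the opposite sign.
\item Whether the outermost slices of $U_1$ and $U_2$ have the same sign depends only on the isotopy class of $\xi$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are Lemma~2.4, with its proof, and Proposition~2.11 of \cite{GLS}. For (3), Corollaries~2.10 and~2.13 of \cite{GLS} bound the numbers of structures of the two kinds by $\varphi$ and $\psi$. By Theorem~1.1 there, the total is $\varphi+\psi$, so no structure is of both kinds. Signs are normalized so that two slices from $1$ to $\infty$ have the same sign exactly when $e$ vanishes on the fibered annulus joining their tori of slope $1$.

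\begin{prop}\label{p:vert}
Gluing to $\eta$ defines an equivalence $\V\to\T(M;\mathrm{vertical})$.
\end{prop}

\begin{proof}
Call a tube $D\subset M$ \emph{deep} if it lies in a vertical tube in which each $D_i$ is deep. Thicken the nonvertical $D_i$, one bypass at a time, to vertical tubes with two dividing curves, and apply Theorem~\ref{t:gls}. There are two cases.
\begin{itemize}
\item No $D_i$ is vertical, and the three signs are not all equal. Then $M\setminus D$ is extremal, and $\gamma$ is an essential circle determined by the signs.
\item $D_3$ is vertical, and $D_1$ and $D_2$ have opposite signs. Then $M\setminus D$ is extremal, and $\gamma$ is an arc separating the first two boundary circles.
\end{itemize}
By additivity of $e$ and \eqref{e:ben}, each $D_i$ is deep in \emph{every} vertical tube containing $D$.

The deep tubes inside a vertical tube form a contractible poset by Lemma~\ref{l:deep}. The vertical tubes around a deep tube $D$ do too. Indeed, consider the tubes around $D$ that have extremal complement and whose slopes have not passed $\infty$. They form a directed poset. Outward descent on the sum of the heights, with ruling $\lambda$, reduces it to the vertical tubes, because all systems have one sign on each torus and so do not pass $\infty$.

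It follows that both inclusions
\[
\mathrm{vertical}\ \subset\ \mathrm{vertical}\cup\mathrm{deep}\ \supset\ \mathrm{deep}
\]
are equivalences. The same is true in the union $U$ of the three solid tori defining $\V$, where moreover the vertical tubes form a directed poset. By Lemma~\ref{l:tubes}, it remains to show that gluing to $\eta$ maps the part of $\T(U;\mathrm{deep})$ over $\V$ by an equivalence to $\T(M;\mathrm{deep})$.

We check this term by term. The spaces of smooth chains are equivalent, and the pieces inside the largest tube $D$ are the same. So we compare the structures on $U\setminus D$ with those on $M\setminus D$, for given signs. In the first case both spaces are contractible, by Proposition~\ref{p:ext}. In the second case both have contractible components, by Lemma~\ref{l:inv} and Proposition~\ref{p:ext}. On both sides these components are permuted simply transitively by twisting the dividing set along the third boundary circle, and gluing respects this action.
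\end{proof}

\begin{prop}\label{p:zero}
Let $W$ be a neighbourhood of $F_k$ with two dividing curves of slope $0$. Adding a basic slice from $\infty$ to $0$, with the sign of the outermost block, defines an equivalence $\T_k^\pm(\infty)\to\T(W;\mathrm{vertical})$.
\end{prop}

\begin{proof}
The outermost block of a vertical tube starts at a slope $1/n$, which is adjacent to $0$. So the block and the added slice form one basic slice, and the result is tight exactly when all their signs agree. Consequently a deep tube in $W$ is never vertical, its complement is extremal, and $\gamma$ is an essential circle. The proof of Proposition~\ref{p:vert} now applies, with only its first case occurring.
\end{proof}

\section{Peaks and the proof of Theorem~\ref{t:main}}\label{s:peaks}

Let $\xi$ be tight on $M$. In this section all rulings and annuli have slope $\lambda$. A component $V_i$ of a tube is \emph{thin} if its slope lies in $(r_i,\infty)$. It is \emph{thick} if its slope lies in $(-\infty,r_i)$, in which case it contains vertical tori. Write the slope as $p_i/h_i$, with $h_i$ the height. An annulus is \emph{crossing} if all its dividing arcs run across it.

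Let $\{i,j,k\}=\{1,2,3\}$, and suppose that thin components $V_i$ and $V_j$ of height $q$ are joined by a crossing annulus. The complement of their union with the annulus is a neighbourhood $W_k$ of $F_k$. By edge rounding it has height $q$, and
\begin{equation}\label{e:round}
p_1+p_2+p_3=q+1 .
\end{equation}
Thin components satisfy $p_1,p_2\ge\frac{q+1}2$ and $p_3\ge1$. So the slope of $W_k$ is at most $0$ if $k=3$, and at most $\frac{q-1}{2q}$ otherwise. In particular $W_k$ is thick. This is the argument behind Wu's theorem on twisting numbers \cite{Wu}.

\begin{lem}\label{l:thick}
Let $V$ be a tube with $V_k$ thick.
\begin{enumerate}
\item The other two components are thin, and $M\setminus V$ contains no Legendrian fiber of twisting $0$.
\item The slope of $V_k$ is at most $0$ if $k=3$, and less than $\frac12$ otherwise.
\item If $h_k=1$, then $V_k$ lies in a thick neighbourhood of slope $0$.
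\item In any presentation of $\xi$, the outermost slices around $F_1$ and $F_2$ have the same sign if and only if $k=3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise $V_k$ could be thickened until it is vertical again, and its slope would pass the meridian.

(2) Attach bypasses to $V$ for as long as possible. By (1) the heights stay positive, so at the end $V_i$ and $V_j$ are joined by a crossing annulus. Then $V_k\subset W_k$.

(3) By the Imbalance Principle there are neighbourhoods of $F_i$ and $F_j$ of slope $1$ and height $1$ outside $V_k$. By (1) an annulus between them is crossing, and \eqref{e:round} gives $W_k$ the slope $0$.

(4) Shrink $V_k$ to a thick neighbourhood of height $1$. The annulus in (3) has $e=0$, so there is a presentation in which the outermost slices around $F_i$ and $F_j$ have the same sign. Apply Theorem~\ref{t:gls}(2) and (3).
\end{proof}

A tube is \emph{admissible} if each thick component $V_k$ has two dividing curves and slope $\frac{q-1}{2q}$ with $q$ odd, where $q=1$ if $k=3$. Such a component has no outward finger. Indeed, a finger would change its slope to $\frac12$, or to $\infty$ when $q=1$, against Lemma~\ref{l:thick}.

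\begin{lem}\label{l:closed}
Every outward system on an admissible tube leads to an admissible tube.
\end{lem}

\begin{proof}
Suppose a thin component $V_k$, of slope $s$, becomes thick. By Lemma~\ref{l:layers} the layer is a block containing both signs, with classes $v-ju$. Here $u$ is the smaller Farey parent of $s$, so $0\le u<s$.

If $u$ is an integer, the block contains slices from $u+1$ to $\infty$ and from $\infty$ to $u-1$. After shuffling, their signs are opposite. By Lemma~\ref{l:thick}(2) and (3), both lie in a layer from $1$ to $0$. This layer is a basic slice, a contradiction.

So $u$ has Farey parents $0\le u^-<u<u^+$, with $s<u^+$, and the block contains the slice from $u^+$ through $\infty$ to $u^-$. If $k=3$, Lemma~\ref{l:thick}(2) shows that the block ends at $u^-=0$. If $k\ne3$, it gives $u^-<\frac12<u^+$. Then $u=\frac12$, and all slopes in the block have the form $\frac{q\pm1}{2q}$ with $q$ odd.
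\end{proof}

A \emph{summit} is a tube that has the slopes of a peak and two dividing curves on each component.

\begin{lem}\label{l:force}
An admissible tube that is not vertical either is a summit or has a forcing class in its complement. The complement of a summit contains no finger.
\end{lem}

\begin{proof}
Suppose no class is forcing. Then the heights have a common value $q\ge1$, and each pair of components is joined by a crossing annulus. If all components were thin, we would find both a thick $W_3$ and a thick $W_1$, contradicting Lemma~\ref{l:thick}(4). So some $V_k$ is thick, with $p_k=\frac{q-1}2$. Since $V_k\subset W_k$, the inequalities following \eqref{e:round} must be equalities. Thus $V$ is a summit.

A finger on a summit would lower some height. The Imbalance Principle would then give a finger on the thick component, which is impossible.
\end{proof}

\begin{lem}\label{l:chart}
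The space $\T(M;\text{summits of type }P)$ is equivalent to $C_P$. If $P$ has height $1$, the circle factor is given by rotation along the fibers.
\end{lem}

\begin{proof}
By $(*)$ we may consider a single summit $V$. By Lemma~\ref{l:force}, every convex annulus $A\subset M\setminus V$ between the thin components is crossing. A nontrivial bypass along $A$ is then possible only for $q=1$, where it changes the holonomy by one. It would produce a neighbourhood of slope $-1$ containing $V_k$, whose slopes would pass the meridian. So Lemma~\ref{l:cut} applies to $A$.

Cutting along $A$ leaves a nonrotative layer with two dividing curves at each end. The relevant part of $\T(M\setminus V)$ is therefore equivalent to $\Z^2$, indexed by the holonomies of $A$ and of the layer.

Now let the three dividing sets move. Their positions form a 3--torus, whose fundamental group acts transitively on $\Z^2$ with infinite cyclic stabilizer. So the total space is equivalent to a circle. For $q=1$, rotation along the fibers moves each dividing set once around and hence generates this circle. Finally, the $T^2$--action on each solid torus trivializes the bundle with fiber $\prod_i\T_i(s_i)$.
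\end{proof}

\begin{defn}\label{d:bd}
Let $(k;s_1,s_2,s_3)$ be a peak of height $q$, and let $W$ be the solid torus defining $\T_k(s_k)$. Put $\partial\T_k(s_k)=\T(W;\cZ)$, where $\cZ$ consists of the admissible tubes of height at most $q$ and slope different from $s_k$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Let $\A_n$ be the class of admissible tubes whose heights have sum at most $n$. Let $\A_n'$ be obtained from it by deleting the summits with sum exactly $n$. By Proposition~\ref{p:vert} and Lemma~\ref{l:tubes}(2),
\[
\T(M;\A_0)\simeq\V,\qquad\T\bigl(M;\textstyle\bigcup_n\A_n\bigr)\simeq\T(M).
\]
Lemmas~\ref{l:closed} and~\ref{l:force} supply the hypotheses of Lemma~\ref{l:descent}, so each inclusion $\A_{n-1}\subset\A_n'$ is an equivalence. Moreover $\A_n'=\A_n$ unless $n=3q$ with $q$ the height of a peak. Put $\X_q=\T(M;\A_{3q})$.

A tube around a summit of height $q$ has all heights at least $q$, by Lemma~\ref{l:force}. If it belongs to $\A_{3q}$, all heights equal $q$ and its complement has no finger, so it is a summit of the same type. Hence $\X_q$ is the double mapping cylinder of
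\[
\T(M;\A'_{3q})\longleftarrow\mathcal E\longrightarrow\T(M;\text{summits of height }q),
\]
where $\mathcal E$ parametrizes a chain in $\A'_{3q}$ lying inside a chain of summits. The left term is equivalent to $\X_{q-2}$. The right term is $\bigsqcup C_P$ by Lemma~\ref{l:chart}.

To identify $\mathcal E$, use $(*)$ to keep only one summit. A tube inside one of its thin components has slope in $(\frac12,\frac{q+1}{2q}]$ or in $(0,\frac1q]$, so its height is at least $q$. A finite family of inner tubes in $\A'_{3q}$ can therefore be enlarged, within $\A'_{3q}$, until these two components are parallel to the boundary of the summit. The remaining component is subject exactly to the conditions of Definition~\ref{d:bd}. As in Lemma~\ref{l:chart}, we obtain $\mathcal E\simeq\bigsqcup\partial C_P$.

(2) Let $q=1$. The tubes in Definition~\ref{d:bd} are vertical, or thin of integer slope. In the second case the outer layer lies in a basic slice from $1$ to $0$, so its annulus has $|e|=2$ and is forcing. Descent removes these tubes, and Proposition~\ref{p:zero} identifies $\partial\T_k(0)$ together with its map to $\T_k(0)$.

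Take a point of $\partial C_P$ with circle coordinate zero. It has a tube of slopes $1,1,\infty$, whose complement carries a fixed extremal structure for each sign. Here $\gamma$ is a boundary parallel arc. By Proposition~\ref{p:ext}, this structure is isotopic to the union of $\eta$ and two basic slices of equal sign. By Theorem~\ref{t:gls}(2), that sign is opposite to the sign of the block. Enlarging the tube by these slices gives the stated map to $\V$. All the constructions commute with rotation along the fibers.

(3) Suppose that a thin component becomes thick of height at least $3$ in Lemma~\ref{l:closed}. Systems lower the height, so the initial slope was $\frac{q+1}{2q}$ with $q\ge5$. Thus $k\ne3$ and $r_k<\frac35$. The result contains a thick neighbourhood of slope $\frac13$. Thickening the other two components for as long as possible gives a summit of height $3$, by Lemma~\ref{l:force}. Altogether $r_1<\frac23$, $r_2<\frac35$ and $r_3<\frac13$.

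Under the hypothesis of (3), we can therefore run the proof of (1) with only those admissible tubes whose thick components have slope $0$. Only the peaks of height $1$ then appear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tori}]
Suppose a system makes a thin component thick. By the proof of Lemma~\ref{l:closed}, it generates a block with both signs, one of whose slices runs through $\infty$ to $0$. By shuffling, this slice can be given either sign. Vertical tori inside it then lead to two different presentations of $\xi$.

So if the presentation is unique, the class of tubes without thick components is closed under systems. Descent and Proposition~\ref{p:vert} show that $\T(M)_\xi$ is equivalent to the corresponding component of $\V$. The second assertion follows from Proposition~\ref{p:mixed}.

If the base orbifold is hyperbolic, rotation along the fibers gives an equivalence $S^1\to\mathrm{Diff}_0(M)$ \cite{MS}. A full rotation moves a dividing set of slope $p/q$ exactly $\pm q$ times around its circle of positions. So in the Gray fibration
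\[
\mathrm{Cont}(M,\xi)\cap\mathrm{Diff}_0(M)\to\mathrm{Diff}_0(M)\to\T(M)_\xi
\]
the second map induces $1\mapsto(\pm q_1,\dots,\pm q_m)$ on fundamental groups, where the $q_j$ are the denominators. This homomorphism is injective, with cokernel $\Z^{m-1}\oplus\Z/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ex}]
(1) Each block has at most one slice. There are $N$ slices besides the three outermost ones, and the signs of those three are not all equal. So there are at most $6\cdot2^N$ presentations. The formula of \cite[Theorem~1.1]{GLS} gives exactly $6\cdot2^N$ tight structures, so all these presentations occur and each is unique. Each of the $N$ slices either repeats or changes the sign of the slice outside it, and Theorem~\ref{t:tori} applies.

(2) The structure $\Xi$ is the one whose outermost slices around $F_1$ and $F_2$ have the same sign. It has two presentations, both contractible by Proposition~\ref{p:mixed}. By Lemma~\ref{l:thick}(4), only the peak $P=(3;1,1,0)$ contributes to its component. The three solid tori of this peak are standard neighbourhoods of Legendrian knots, so $C_P\simeq S^1$ and $\partial C_P\simeq S^1\sqcup S^1$. The pushout is the suspension of a circle.
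\end{proof}

\end{document}
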